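\documentclass[abstract]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

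\title{On the Lagrangian Structure \\ of Defects in Affine Toda Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We treat a defect in a two-dimensional field theory as a step in a surface in multi-time, and the defect Lagrangian as a coefficient of a pluri-Lagrangian two-form. We construct a momentum conserving defect for every affine Toda field theory, including those of types $E_6$, $E_7$ and $E_8$. We also prove that every momentum conserving defect in such a theory, with any finite number of auxiliary fields, has a Darboux matrix and preserves the whole hierarchy of local conserved charges.
\end{abstract}

\section{Introduction}

This paper brings together two subjects from the theory of integrable systems.
\begin{itemize}
\item The first is the theory of \emph{integrable defects}, begun by Bowcock, Corrigan and Zambon \cite{BCZ1,BCZ2}. Two copies of a relativistic field theory live on the half-lines $x<0$ and $x>0$. They are coupled at $x=0$ by a Lagrangian of first order in the time derivatives. Translation invariance is broken, but for special couplings a modified momentum is still conserved. The conditions at $x=0$ are then a B\"acklund transformation frozen at one point.

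\item The second is the theory of \emph{Lagrangian multiforms}, or \emph{pluri-Lagrangian systems} \cite{LN,SV}. Here a Lagrangian is one coefficient of a two-form on a larger space of independent variables, and the action must be critical on every surface in that space. Suris and Vermeeren \cite{SV} reduced this condition to stepped surfaces. They showed that the edges of such surfaces produce equations which are not variational on their own, and they related closedness of the two-form to the conserved charges.
\end{itemize}

Defects in affine Toda field theories have been found family by family. Those of \cite{BCZ2} are of type $A_r^{(1)}$. Corrigan and Zambon \cite{CZ1} added an auxiliary field at the defect and reached the Tzitz\'eica equation, and Robertson \cite{Rob} obtained further cases by folding. The most general results we know are those of Bristow and Bowcock \cite{BB}. They allowed any number of auxiliary fields, reduced momentum conservation to a nonlinear equation for the defect potential, and solved this equation for the series $A$, $B$, $C$ and $D$. Two questions have remained open.
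\begin{enumerate}[(1)]
\item Does every affine Toda field theory admit a momentum conserving defect? To our knowledge none was known for the types $E_6$, $E_7$, $E_8$ and $F_4$.
\item Is every momentum conserving defect integrable, in the sense that the higher spin charges survive? This is expected \cite{BB}. It has been confirmed for particular defects by constructing their Lax matrices, see \cite{BCZ2} for type $A_r^{(1)}$ and \cite{Br} for the Tzitz\'eica and $D_4^{(1)}$ theories.
\end{enumerate}

Besides the idea of \cite{SV}, we borrow from the following sources.
\begin{itemize}
\item \emph{Dressing by rational loops} \cite{Mik,TU} produces B\"acklund transformations, and Darboux matrices are known to generate the defect terms of conserved charges \cite{Cau}. Sklyanin brackets were placed on defects in \cite{HK,AD}.
\item \emph{Poisson--Lie theory} \cite{STS,AM} provides the model for our two-form. Finite-dimensional symplectic leaves of meromorphic loops appear in \cite{HM}.
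\item \emph{Serre relations} for the screening operators of Toda theories are central to \cite{FF}. At the quantum level, defects have been related to representations of quantum affine algebras \cite{CZ2,BR}.
\end{itemize}

Our goal is to answer both questions in the affirmative. In Section \ref{sec-pluri} we show that momentum conservation is the closedness of a two-form, and that it allows the defect to be moved to any curve. Section \ref{sec-toda} collects facts on affine Toda theories. In Section \ref{sec-exist} we construct a closed two-form for every affine root system, twisted or untwisted (Theorem \ref{thm-exist}), with closed formulas in the untwisted case. In Section \ref{sec-charges} we use the equations on light-like steps to recover a Darboux matrix from an arbitrary momentum conserving defect (Theorem \ref{thm-int}).

\section{Defects as pluri-Lagrangian systems}\label{sec-pluri}

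\subsection{Definition}

Let $\fh$ be a Euclidean space of dimension $r$ and $V$ a smooth function on $\fh$. We use the light-cone coordinates $t_\pm=\frac12(t\pm x)$, so that $\partial_\pm=\partial_t\pm\partial_x$, and write $u_\pm=\partial_\pm u$. The bulk Lagrangian and its field equation are
\begin{equation}\label{bulk}
L(u)=\tfrac12\, u_+\cdot u_- -V(u),\qquad u_{+-}=-\nabla V(u).
\end{equation}

\begin{defi}\label{def-defect}
A \emph{defect} consists of a finite-dimensional real vector space $W$, a linear surjection $(u,v):W\to\fh\oplus\fh$, a skew-symmetric bilinear form $\varpi$ on $W$, and a smooth function $H$ on an open set $Q\subset W$. We require that $\ker u\cap\ker v\cap\ker\varpi=0$.
\end{defi}

This is the class of Lagrangians considered in \cite{BB}, in coordinate-free form. There are $\dim W-2r$ auxiliary fields, and the last condition says that each of them enters the kinetic term.

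A configuration consists of a field $u$ on $x\le0$, a field $v$ on $x\ge0$, and a curve $w(t)$ in $Q$ whose components $u(w)$ and $v(w)$ are the boundary values of the two fields. The action is
\begin{equation}\label{action}
\iint_{x<0}L(u)\,\d x\,\d t+\iint_{x>0}L(v)\,\d x\,\d t+\int\big(\tfrac12\varpi(w,w_t)-H(w)\big)\,\d t .
\end{equation}
Its critical points satisfy the field equations and the \emph{sewing conditions}
\begin{equation}\label{sew}
\varpi(a,w_t)-u(a)\cdot u_x+v(a)\cdot v_x=\d H(a)\qquad\forall a\in W .
\end{equation}
Up to the flux at infinity, the time derivative of $\int_{x<0}u_t\cdot u_x\,\d x+\int_{x>0}v_t\cdot v_x\,\d x$ is the value at $x=0$ of
\[
\Pi=\tfrac14\big(u_+^2+u_-^2-v_+^2-v_-^2\big)-V(u)+V(v).
\]

\begin{defi}
A defect \emph{conserves momentum} if there is a smooth function $\Omega$ on $Q$ such that $\Pi+\d\Omega(w_t)=0$ for all $w\in Q$ and all $(w_t,u_x,v_x)$ satisfying \eqref{sew}. Here $u_t=u(w_t)$ and $v_t=v(w_t)$.
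\end{defi}

\subsection{Multi-time Euler-Lagrange equations for stepped surfaces}

Take $\R^2\times\{0,1\}$ as multi-time. Let $w:\R^2\to Q$ be defined on the whole plane, and think of $u=u(w)$ as the field on the lower sheet and of $v=v(w)$ as the field on the upper sheet. Choose a splitting $H=D_++D_-$. The Lagrangian two-form has the coefficients $L(u)$ and $L(v)$ on the sheets, and on the steps between them it is given by the one-form
\[
\cM=\tfrac12\varpi(w,\d w)-2D_+\,\d t_+-2D_-\,\d t_- .
\]
Let a piecewise smooth curve $\Gamma$ divide the plane into $U_0$ and $U_1$, oriented as the boundary of $U_0$. It defines a stepped surface with the action
\[
S_\Gamma=\int_{U_0}L(u)\,\d x\wedge\d t+\int_{U_1}L(v)\,\d x\wedge\d t+\int_\Gamma\cM .
\]
For $\Gamma=\{x=0\}$ this is \eqref{action}. Two-forms with a discrete direction were studied in another setting in \cite{SlV}.

All our formulas are expressed through the bilinear form
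\[
B(a,b)=\tfrac12\big(\varpi(a,b)-u(a)\cdot u(b)+v(a)\cdot v(b)\big),
\]
which satisfies
\begin{equation}\label{sym}
B(a,b)+B(b,a)=v(a)\cdot v(b)-u(a)\cdot u(b).
\end{equation}

\begin{thm}\label{thm-EL}
The field $w$ is critical for all $S_\Gamma$ if and only if $u$ and $v$ solve \eqref{bulk} and
\begin{equation}\label{edge}
B(\,\cdot\,,w_+)=\d D_+,\qquad B(w_-,\,\cdot\,)=-\d D_- .
\end{equation}
\end{thm}

\begin{proof}
We have $\d x\wedge\d t=2\,\d t_+\wedge\d t_-$. Integration by parts over $U_0$ gives the field equation for $u$ and the term $\delta u\cdot(u_-\d t_--u_+\d t_+)$ on $\Gamma$. The region $U_1$ gives the same for $v$, with the opposite sign on $\Gamma$. Adding the variation of $\cM$, we find the integrand
\[
2\big(B(\delta w,w_+)-\d D_+(\delta w)\big)\d t_+-2\big(B(w_-,\delta w)+\d D_-(\delta w)\big)\d t_- .
\]
It vanishes on all curves if and only if \eqref{edge} holds.
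\end{proof}

We call \eqref{edge} the \emph{edge equations}. Each of them belongs to a light-like step, and their difference is \eqref{sew}. The exterior derivative of the two-form is $(L(u)-L(v))\,\d x\wedge\d t+\d\cM=\cC\,\d x\wedge\d t$, where
\begin{equation}\label{closure}
\cC=-B(w_-,w_+)+\d D_+(w_-)-\d D_-(w_+)-V(u)+V(v).
\end{equation}

\subsection{Closedness and momentum conservation}

The next three statements recast results of \cite{BB}. We include proofs because we need them in this form. Elements of $W$ are regarded as constant vector fields.

\begin{prop}\label{prop-mom}
The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The defect conserves momentum.
\item There is a splitting $H=D_++D_-$ such that, for all $w\in Q$ and $u_\pm\in\fh$, the edge equations have solutions with $u(w_\pm)=u_\pm$, and $\cC=0$ on these solutions.
\end{enumerate}
In this case the right and left kernels of $B$ are the images of linear maps $\ell_+,\ell_-:\fh\to W$, respectively, with $u(\ell_\pm(h))=h$ and $v(\ell_\pm(h))=R_\pm h$ for orthogonal maps $R_\pm$. The edge equations read
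\begin{equation}\label{BT}
w_\pm=\ell_\pm(u_\pm)+Y_\pm
\end{equation}
for vector fields $Y_\pm$ with values in $\ker u$, and
\begin{equation}\label{master}
\ell_\mp(h) D_\pm=0,\qquad [\ell_\mp(h),Y_\pm]=0,\qquad Y_-D_+=V(u)-V(v).
\end{equation}
\end{prop}

\begin{proof}
Fix $w$. Then \eqref{sew} is an inhomogeneous linear system for $(w_t,u_x,v_x)$ with values in $W^*$. Its linear part is onto by the last condition in Definition \ref{def-defect}. So the solutions form an affine space of dimension $2r$.

A solution of \eqref{edge} gives a solution of \eqref{sew} with $w_t=\frac12(w_++w_-)$, $u_x=\frac12u(w_+-w_-)$ and $v_x=\frac12v(w_+-w_-)$. It satisfies
\[
\d D_+(w_+)=\tfrac12(v_+^2-u_+^2),\quad \d D_-(w_-)=\tfrac12(u_-^2-v_-^2),\quad \d D_+(w_-)=B(w_-,w_+)=-\d D_-(w_+).
\]
Hence, with $\Omega=D_+-D_-$,
\begin{equation}\label{PiC}
\Pi+\d\Omega(w_t)=\d D_+(w_-)-V(u)+V(v)=\cC .
\end{equation}
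If (b) holds, these solutions exhaust the affine space by dimension, and (a) follows.

Now assume (a) and consider the homogeneous system. Taking $a=w_t$ gives $u_+^2-u_-^2=v_+^2-v_-^2$. The quadratic part of $\Pi+\d\Omega(w_t)=0$ gives $u_+^2+u_-^2=v_+^2+v_-^2$. So $|u_\pm|=|v_\pm|$. In particular, a homogeneous solution with $u_+=u_-=0$ is zero, so $(u_+,u_-)$ are coordinates on the space of homogeneous solutions.

Let $\ell_\pm(h)$ be the component $w_t$ of the homogeneous solution with $u_\pm=2h$ and $u_\mp=0$. Then $v_\mp=0$, and the homogeneous system says $B(\cdot,\ell_+(h))=0$ and $B(\ell_-(h),\cdot)=0$, respectively. The maps $R_\pm=v\circ\ell_\pm$ preserve lengths. If $b$ lies in either kernel of $B$ and $u(b)=0$, then $v(b)=0$ by \eqref{sym}, so $b\in\ker\varpi$ and $b=0$. Thus the kernels are exactly the images of $\ell_\pm$.

Add this homogeneous solution to any solution of \eqref{sew}. The part of $\Pi+\d\Omega(w_t)=0$ that is linear in $h$ gives
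\[
\d\Omega(\ell_\pm(h))=v_\pm\cdot R_\pm h-u_\pm\cdot h .
\]
By \eqref{sew} with $a=\ell_\pm(h)$, the right hand side equals $\pm\d H(\ell_\pm(h))$. So $D_\pm=\frac12(H\pm\Omega)$ is annihilated by $\ell_\mp$. This is the solvability condition for \eqref{edge}, and there are unique solutions $Y_\pm$ in $\ker u$. They are invariant under $\ell_\mp$ because $D_\pm$ is. The general solution is \eqref{BT}, and \eqref{PiC} gives (b) and the last equation in \eqref{master}.
\end{proof}

\begin{remark}
For a momentum conserving defect and an arbitrary field $w$, Equation \eqref{closure} becomes $\cC=-B(w_--Y_-,\,w_+-Y_+)$. This is the double zero familiar from multiform theory \cite{SNC,VV}.
\end{remark}

From now on, call a function $f$ on $Q$ \emph{chiral} if it is annihilated by $\ell_-$. Define $\nabla^+f\in\fh$ by $h\cdot\nabla^+f=\ell_+(h)f$, and say that $f$ has \emph{weight} $\gamma$ if $\nabla^+f=\gamma f$. A chiral $f$ determines a vector field $Y_f$ with values in $\ker u$ by $B(\cdot,Y_f)=\d f$. Thus $Y_+=Y_{D_+}$. For chiral $f$ and $g$, Equation \eqref{sym} gives
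\begin{equation}\label{Yf}
v(Y_f)=R_+\nabla^+f,\qquad Y_fg=B(Y_f,Y_g)=\{f,g\}+\tfrac12\nabla^+f\cdot\nabla^+g ,
\end{equation}
where $\{f,g\}$ is the skew-symmetric part of $B(Y_f,Y_g)$. This bracket has constant coefficients. So it is a Poisson bracket on chiral functions, and $\ell_+$ acts on it by derivations.

\begin{lemma}\label{lem-comm}
If $f$ is chiral and $Y_-f=\phi(u)-\psi(v)$, then $[Y_-,Y_f]=(\ell_+-\ell_-)(\nabla\phi(u))$.
\end{lemma}

\begin{proof}
Put $\Phi=Y_-f=B(Y_-,Y_f)$ and
\[
p=\partial_{Y_-}Y_f-\ell_+(\nabla\phi),\qquad p'=\partial_{Y_f}Y_--\ell_-(\nabla\phi).
\]
We must show that $p=p'$. The Hessians of $f$ and $D_-$ are symmetric, so $\d\Phi(a)=B(a,p)+B(p',a)$ for all $a\in W$. We have $u(p)=u(p')=-\nabla\phi$. Taking $a=\ell_+(h)$ and using \eqref{sym}, we find $v(p)=-\nabla\psi$. Then \eqref{sym} shows that $\d\Phi(a)=B(a,p)+B(p,a)$. So $p'-p$ lies in the left kernel of $B$ and in $\ker u$, and is zero.
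\end{proof}

\begin{cor}\label{cor-ext}
For a momentum conserving defect, system \eqref{BT} is compatible whenever $u$ solves \eqref{bulk}, and then $v$ solves \eqref{bulk} too. Moreover, along $x=0$, every smooth solution of the defect problem has locally the same infinite jet as a solution of the multi-time Euler-Lagrange equations.
\end{cor}

\begin{proof}
Apply the previous proof to $f=D_+$ and $\phi=\psi=V$. The two mixed derivatives of $w$ are $p$ and $p'$, and $v(p)=-\nabla V(v)$.

Given a solution of the defect problem, integrate \eqref{BT} on $x\le0$, starting from $w(t_0)$. On $x=0$ we recover $w(t)$, since \eqref{sew} determines $w_t$ and $v_x$ from $w$ and $u_\pm$. The resulting field $v$ has the same Cauchy data on $x=0$ as the given one. This line is not characteristic, so all derivatives agree on it.
\end{proof}

\section{The affine Toda field theories}\label{sec-toda}

Let $\alpha_0,\dots,\alpha_r$ span $\fh$, and let $a_{ij}=2\alpha_i\cdot\alpha_j/\alpha_i^2$ be an indecomposable Cartan matrix of affine type, twisted or untwisted. There are $c_i>0$, unique up to scale, with $\sum c_i\alpha_i=0$. The \emph{affine Toda field theory} has the potential
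\[
V(u)=\sum_{i=0}^r c_i\,e^{\alpha_i\cdot u}.
\]
We will use the following known facts.

\medskip\noindent\emph{Loop realization} \cite[Chapter 8]{Kac}. There is a complex simple Lie algebra $\fg$ with an automorphism $\sigma$ of finite order $m$, with eigenspaces $\fg_j$ for the eigenvalues $\varepsilon^j$, $\varepsilon=e^{2\pi\mathrm i/m}$, as follows. We have $\fg_0=\fh\otimes\C$, the space $\fg_1$ has a basis $E_0,\dots,E_r$, the space $\fg_{-1}$ has a basis $F_0,\dots,F_r$, and
\[
[h,E_i]=(\alpha_i\cdot h)E_i,\qquad [h,F_i]=-(\alpha_i\cdot h)F_i,\qquad [E_i,F_j]=\delta_{ij}\alpha_i .
\]
We scale the generators so that they generate a real form of $\fg$. The scalar product of $\fh$ extends to an invariant form on $\fg$ with $E_i\cdot F_j=\delta_{ij}$.

A function of $\zeta$ with values in $\fg$, or in the adjoint group $G$, is called \emph{symmetric} if $X(\varepsilon\zeta)=\sigma X(\zeta)$ and $X(\bar\zeta)=\overline{X(\zeta)}$. The symmetric Laurent polynomials form a real Lie algebra $\fL=\fn_-\oplus\fh\oplus\fn_+$, graded by the power of $\zeta$. It is the derived affine Kac--Moody algebra modulo its center, with the generators $e_i=\zeta E_i$ and $f_i=\zeta^{-1}F_i$. We write $N$ for the group of exponentials of formal series in $\fn_-$.

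\medskip\noindent\emph{Serre relations} \cite{GK}. The Lie algebra $\fn_+$ is presented by the generators $e_i$ and the relations $(\ad e_i)^{1-a_{ij}}e_j=0$ for $i\ne j$.

\medskip\noindent\emph{The cyclic element} \cite{KKLW,DS}. The element $E=\sum E_i$ is regular semisimple. Its centralizer $\fc$ contains $F=\sum c_iF_i$. Since the $\alpha_i$ span $\fh$ and satisfy a single relation, $\fc\cap\fg_0=0$, $\fc\cap\fg_1=\C E$ and $\fc\cap\fg_{-1}=\C F$. With $\Lambda=\zeta E$ we have $\fL=\fs\oplus[\Lambda,\fL]$, where the centralizer $\fs$ of $\Lambda$ is abelian. It has a homogeneous basis $\Lambda_j$, indexed by the infinitely many exponents $j$, counted with multiplicity.

\medskip\noindent\emph{Conservation laws} \cite{DS,Wil}. The field equation says that the operators $\partial_\pm-A_\pm(u)$ commute, where
\[
A_+(u)=\Lambda-u_+,\qquad A_-(u)=-\sum c_ie^{\alpha_i\cd u}f_i .
\]
There is an element $U(u)\in N$, whose coefficients are polynomials in $u_+,u_{++},\dots$, such that $U^{-1}(\partial_\pm-A_\pm)U=\partial_\pm-\widetilde A_\pm$ with
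\[
\widetilde A_+=\Lambda+\sum_{j>0}h_j^+\Lambda_{-j},\qquad \widetilde A_-=\sum_{j>0}h_j^-\Lambda_{-j}.
\]
The one-forms $\varrho_j=h_j^+\d t_++h_j^-\d t_-$ are closed on solutions. They are the local conservation laws of spin $j>0$. Exchanging $t_+$ and $t_-$ gives those of negative spin.

\section{Pluri-Lagrangian structure of dressing transformations}\label{sec-exist}

\begin{thm}\label{thm-exist}
Every affine Toda field theory admits a momentum conserving defect. It can be chosen real analytic, with $D_+>0$ and $D_->0$, and such that the vacuum $u=v=0$ extends to a static solution.
\end{thm}

The plan is to write down a two-form whose edge equations are the equations
\begin{equation}\label{darboux}
\partial_\pm K=A_\pm(v)K-KA_\pm(u)
\end{equation}
for a rational Darboux matrix $K(\zeta)$.

\subsection{A manifold of rational loops}

Consider symmetric rational $G$-valued functions $K$ with poles in a finite set $\Sigma\subset\C\setminus\{0\}$, such that $K(\infty)=1$ and $K(0)\in\exp\fh$. We take $\Sigma$ invariant under conjugation and multiplication by $\varepsilon$. By symmetry, the expansions at $\infty$ and $0$ have the form
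\begin{equation}\label{expand}
K=1+\sum D_if_i+O(\zeta^{-2}),\qquad K=e^{q}\Big(1+\sum k_ie_i+O(\zeta^2)\Big),
\end{equation}
with real $D_i$, $k_i$ and $q\in\fh$. Fix one such function $K_0$.

Surround the points of $\Sigma$ by small discs of equal radius. Let $\cG$ be the Banach Lie group of symmetric H\"older continuous maps from the boundary circles to $G$. Let $\cG_+$ consist of the maps that extend holomorphically into the discs. Let $\cG_-$ consist of those that extend holomorphically to the exterior, with value $1$ at $\infty$. The Cauchy integral splits the Lie algebra of $\cG$ as $\fl_+\oplus\fl_-$, so multiplication $\cG_-\times\cG_+\to\cG$ is a local diffeomorphism.

For $g_1\in\cG_+$ near $1$ there is thus a unique $g_2\in\cG_+$ near $1$ such that $K=g_1K_0g_2$ lies in $\cG_-$. This $K$ is meromorphic in the discs, hence rational. The differential of $g_1\mapsto K$ sends $\xi\in\fl_+$ to $K(\Ad_K^{-1}\xi)_-$, where the subscript denotes the component in $\fl_-$. Its rank is the codimension of $\fl_+\cap\Ad_K\fl_+$ in $\fl_+$, which is finite and does not depend on $g_1$.

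By the constant rank theorem, the image of a small neighborhood of $1$ is a finite-dimensional real analytic manifold $\cK$, on which $g_1$ and $g_2$ can be chosen to depend smoothly on $K$. The tangent vectors of $\cK$ are exactly the variations
\begin{equation}\label{tangent}
\delta K=\xi K-K\eta\quad\text{with}\quad \xi,\eta\in\fl_+,\quad \theta:=\delta K\,K^{-1}\in\fl_- ,
\end{equation}
and every $\xi\in\fl_+$ occurs. Note that $\theta(0)=\delta q$.

\subsection{The two-form}

Define an invariant pairing by
\[
\langle X,X'\rangle=\sum_{p\in\Sigma}\Res_p\,(X\cdot X')\,\frac{\d\zeta}{\zeta}.
\]
It vanishes on $\fl_+\times\fl_+$. If $X\cdot X'$ is rational with poles in $\Sigma\cup\{0,\infty\}$, the residue theorem gives
\begin{equation}\label{res}
\langle X,X'\rangle=(\text{constant term of }X\cdot X'\text{ at }\infty)-(\text{constant term of }X\cdot X'\text{ at }0).
\end{equation}

For tangent vectors $a,b$ of $\cK$ put
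\[
\beta(a,b)=\langle\theta_a,\xi_b\rangle=-\langle\Ad_K\eta_a,\xi_b\rangle .
\]
This does not depend on the choice of $\xi_b$, which is unique up to $\fl_+\cap\Ad_K\fl_+$. Writing $q_a=\d q(a)$, we have
\begin{equation}\label{betasym}
\beta(a,b)+\beta(b,a)=\langle\theta_a,\theta_b\rangle=-q_a\cdot q_b .
\end{equation}

\begin{lemma}\label{lem-sympl}
The form $\omega(a,b)=\beta(a,b)-\beta(b,a)$ is symplectic. The components of $q$ Poisson commute, and they are independent wherever all $D_i\neq0$.
\end{lemma}

\begin{proof}
Consider the one-forms $\xi=\d g_1\,g_1^{-1}$ and $\hat\eta=-\Ad_K(g_2^{-1}\d g_2)$. Then $\theta=\xi-\hat\eta$ and $\omega=\langle\xi\wedge\hat\eta\rangle$, with $\d\xi=\frac12[\xi,\xi]$ and $\d\hat\eta=[\xi,\hat\eta]-\frac12[\hat\eta,\hat\eta]$. Since $\fl_+$ and $\Ad_K\fl_+$ are isotropic subalgebras,
\[
\d\omega=-\tfrac12\langle[\xi,\xi]\wedge\hat\eta\rangle+\tfrac12\langle\xi\wedge[\hat\eta,\hat\eta]\rangle=\tfrac16\langle\theta\wedge[\theta,\theta]\rangle .
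\]
This vanishes by \eqref{res}, because $\theta(\infty)=0$ and $\theta(0)$ takes values in the abelian algebra $\fh$.

For $h\in\fh$, Equation \eqref{res} gives $q_b\cdot h=-\langle\Ad_K^{-1}\theta_b,h\rangle=-\langle\xi_b,\Ad_Kh\rangle$. Hence
\[
\omega(a,b)=2\beta(a,b)+q_a\cdot q_b=\langle2\theta_a-\Ad_Kq_a,\ \xi_b\rangle .
\]
Suppose this is zero for all $b$, that is, for all $\xi_b\in\fl_+$. Then the symmetric rational function $2\theta_a-\Ad_Kq_a$ has no poles and is constant. Its values at $\infty$ and $0$ are $-q_a$ and $q_a$. So $q_a=0$ and $\theta_a=0$.

Finally, let $b_h$ be the vector field $\delta K=Kh-hK$. It preserves $q$, and $\omega(a,b_h)=-2\langle\theta_a,h\rangle=2q_a\cdot h$. So the components of $q$ commute. They are independent where all $D_i\neq0$, because $b_hD_i=(\alpha_i\cdot h)D_i$.
\end{proof}

We now set
\begin{equation}\label{data}
\begin{gathered}
Q=\fh\times\cK\ni(u,K),\qquad v=u-q,\qquad \varpi=\omega+\d u\wedge\d q,\\
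D_+=\sum D_i,\qquad D_-=\sum c_ie^{\alpha_i\cdot u}k_i ,
\end{gathered}
\end{equation}
where $(\d u\wedge\d q)(a,b)=u_a\cdot q_b-u_b\cdot q_a$.

\subsection{The multi-time Euler-Lagrange equations}

\begin{prop}\label{prop-dress}
Suppose that all $D_i(K_0)\ne0$. After shrinking $\cK$, the data \eqref{data} with $H=D_++D_-$ form a momentum conserving defect. Its edge equations are \eqref{darboux}.
\end{prop}

\begin{proof}
By Lemma \ref{lem-sympl} and Carath\'eodory's version of the Darboux theorem, the components of $q$ are part of a system of canonical coordinates on $\cK$. In these coordinates and $u$, the form $\varpi$ is constant and $(u,v)$ is a linear surjection. If $u_a=v_a=0$, then $\varpi(a,\cdot)=\omega(a,\cdot)$, which vanishes only for $a=0$. So we have a defect. By \eqref{betasym} its bilinear form is
\[
B(a,b)=\langle\theta_a,\xi_b\rangle-q_a\cdot v_b .
\]
We verify condition (b) of Proposition \ref{prop-mom}.

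\begin{itemize}
\item \emph{The equation in $t_+$.} Given $u_+$, put $v_+=u_++\sum D_i\alpha_i$. Define $w_+$ by $\delta u=u_+$ and $\delta K=A_+(v)K-KA_+(u)$. By \eqref{expand}, $\theta=A_+(v)-\Ad_KA_+(u)$ vanishes at $\infty$, and its value at $0$ is $u_+-v_+$. So $w_+$ is a tangent vector with $v(w_+)=v_+$. For any $a$, Equation \eqref{res} gives
\[
\langle\theta_a,\Lambda-v_+\rangle=\d D_+(a)+q_a\cdot v_+ .
\]
Therefore $B(a,w_+)=\d D_+(a)$.

\item \emph{The equation in $t_-$.} Given $u_-$, define $w_-$ by $\delta u=u_-$ and $\delta K=A_-(v)K-KA_-(u)$. Then $\theta$ vanishes at $\infty$. It has no pole at $0$, because $\Ad_{e^q}A_-(u)=A_-(v)$. So $w_-$ is a tangent vector. The value of $\theta$ at $0$ shows that $v_-=v(w_-)$ satisfies
\[
u_--v_-=\sum c_ie^{\alpha_i\cdot u}k_i\,\alpha_i .
\]
For any $a$ we have $\theta_a=q_a+\sum e^{\alpha_i\cdot q}\,\d k_i(a)\,e_i+O(\zeta^2)$ at $0$. Hence
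\[
\langle\theta_a,A_-(v)\rangle=\sum c_ie^{\alpha_i\cdot u}\,\d k_i(a)=\d D_-(a)-u_a\cdot(u_--v_-).
\]
It follows that $B(a,w_-)=\d D_-(a)-u_a\cdot u_-+v_a\cdot v_-$. By \eqref{sym}, $B(w_-,a)=-\d D_-(a)$.

\item \emph{Closedness.} The terms of order $\zeta^{-1}$ at $\infty$ in the definition of $w_-$ give $\d D_i(w_-)=c_i(e^{\alpha_i\cdot u}-e^{\alpha_i\cdot v})$. So $\d D_+(w_-)=V(u)-V(v)$, and $\cC=0$ by \eqref{PiC}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
It remains to choose $K_0$. Let $\nu$ be a cocharacter of the torus $\exp\fc$, identified with an element of $\fc$, and let $\nu_j$ be its component in $\fg_j$. Cocharacters span $\fc$, so we may assume that $\nu_{-1}\ne0$. Write $\nu_{-1}=z_-F$ and $\nu_1=z_+E$.

The real span of the cocharacters is $\sigma$-invariant, and the invariant form is positive definite on it. The vectors $\nu_1$ and $\nu_{-1}$ are complex conjugate with respect to this real span. So $z_+z_-\sum c_i=\nu_1\cdot\nu_{-1}>0$.

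For $\zeta_0\ne0$ put
\[
K'(\zeta)=\prod_{k=0}^{m-1}(\sigma^k\nu)\!\left(\frac{\zeta-\varepsilon^k\zeta_0}{\zeta-\varepsilon^{k+1}\zeta_0}\right).
\]
Then $K'(\varepsilon\zeta)=\sigma K'(\zeta)$ and $K'(\infty)=1$. Also $K'(0)=1$, since $\sum_k\sigma^k\nu\in\fc\cap\fg_0=0$. The first terms at $\infty$ and $0$ are
\[
K'=1+s_-\,\zeta^{-1}F+\dots,\qquad K'=1+s_+\,\zeta E+\dots,
\]
with $s_-=m(\varepsilon-1)z_-\zeta_0$ and $s_+=m(\varepsilon^{-1}-1)z_+/\zeta_0$. As $s_+s_->0$, we can choose the argument of $\zeta_0$ so that both are positive.

The function $K_0(\zeta)=K'(\zeta)\overline{K'(\bar\zeta)}$ is symmetric. It has $q=0$, $D_i=2c_is_->0$ and $k_i=2s_+>0$. So Proposition \ref{prop-dress} applies, and $D_\pm>0$ if $\cK$ is small. Since $K_0$ commutes with $E$ and $F$, the constant field $w=(0,K_0)$ solves \eqref{darboux}.
\end{proof}

\begin{remark}
The modulus of $\zeta_0$ is free and plays the role of the B\"acklund parameter. In the chart used above $u$ is arbitrary, while $u-v$ and the auxiliary fields range over a neighborhood of their vacuum values.
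\end{remark}

\subsection{Closed formulas in the untwisted case}

Let the theory be untwisted. Then $\alpha_1,\dots,\alpha_r$ are the simple roots of $\fg$, $-\alpha_0$ is the highest root, and $m$ is the Coxeter number. Let $\rho\in\fh$ satisfy $\alpha_i\cdot\rho=1$ for $i\geq1$. Take a real element $X$ of the minimal nilpotent orbit of $\fg$ that has a Gauss decomposition
\[
n_-\exp X=e^{q}\,n_+,\qquad q\in\fh,
\]
with $n_\pm$ in the standard unipotent subgroups of $G$. This holds for all small $X$. The function
\[
K_X(\zeta)=\zeta^{\rho}\,n_-\exp\Big(\frac{X}{1-\zeta^m}\Big)\,\zeta^{-\rho}
\]
is symmetric and has expansions of the form \eqref{expand}.

A computation in $SL_2$ shows that near $\zeta=1$ it equals $(\zeta-1)^\mu$, for the coroot $\mu$ of a long root, up to regular invertible factors on both sides. The corresponding manifold $\cK$ therefore has dimension $\sum_\alpha\max(\alpha(\mu),0)=2h^\vee-2$, where the sum is over the roots of $\fg$ and $h^\vee$ is the dual Coxeter number. This is also the dimension of the minimal orbit. Moving $X$ in its orbit multiplies $K_X$ on both sides by elements of $\cG_+$, and $X$ is recovered from $K_X$. So $X\mapsto K_X$ is a local diffeomorphism onto $\cK$.

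Reading off \eqref{expand}, we obtain $u-v=q$ and
\begin{align*}
D_+&=\sum_{i=1}^r E_i\cdot\log n_-\;-\;E_0\cdot X,\\
D_-&=\sum_{i=1}^r c_ie^{\alpha_i\cdot u}\,F_i\cdot\log n_+\;+\;c_0e^{\alpha_0\cdot u}\,F_0\cdot X .
\end{align*}
Since $D_i=-E_i\cdot X+O(X^2)$, the hypothesis of Proposition \ref{prop-dress} holds for generic small $X$.

These defects have $2h^\vee-2-r$ auxiliary fields. For $A_1$ this number is one, as in \cite{CZ1}. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ it is $4$, $12$, $16$, $27$ and $50$.

\section{Relation to the hierarchy of conservation laws}\label{sec-charges}

We now start from an arbitrary momentum conserving defect. Nothing is assumed about the form of $H$, the maps $R_\pm$ or the number of auxiliary fields.

\begin{thm}\label{thm-int}
Consider a momentum conserving defect in an affine Toda field theory. Then $R_+$ permutes the $\alpha_i$ and preserves $V$. After replacing $v$ by $R_+^{-1}v$, the following hold.
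\begin{enumerate}[\rm (a)]
\item There is a map $K:Q\to N$, with smooth coefficients, which satisfies \eqref{darboux} on all solutions of the multi-time Euler-Lagrange equations.
\item For every exponent $j>0$ there is a function $J_j$ of $w$ and finitely many derivatives of $u$ such that every smooth solution of the defect problem satisfies
\[
\frac{\d J_j}{\d t}=\varrho_j(v)(\partial_t)-\varrho_j(u)(\partial_t)\qquad\text{at } x=0 .
\]
Hence $\int_{x<0}\varrho_j(u)+\int_{x>0}\varrho_j(v)+J_j$ changes only through the flux at infinity.
\end{enumerate}
The corresponding statements hold for $R_-$ and the charges of negative spin.
\end{thm}

The proof needs three lemmas and a description of the functions on $N$. The first lemma is the place where we use that the theory is massive and that $W$ is finite-dimensional.

\begin{lemma}\label{lem-noint}
Let $T$ be a function on $Q$, or a vector field on $Q$ with values in $\ker u$. If $T$ is invariant under $\ell_-$ and $Y_-$, then it is invariant under $\ell_+$. In particular, $T=0$ if it has a nonzero weight.
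\end{lemma}

We prove this in Appendix \ref{app-noint}.

\begin{lemma}\label{lem-weights}
The map $R_+$ permutes the $\alpha_i$ and preserves $V$. After replacing $v$ by $R_+^{-1}v$, we have $D_+=D_*+\sum_iD_i$ with chiral functions $D_i$ of weight $\alpha_i$ and $D_*$ of weight $0$. They satisfy $\{D_*,D_i\}=0$, and the vector fields $Y_i=Y_{D_i}$ satisfy
\begin{equation}\label{rules}
\begin{gathered}
Y_iu=0,\qquad Y_iv=D_i\alpha_i,\qquad Y_iD_i=\tfrac12\alpha_i^2D_i^2,\qquad Y_-D_i=c_i(e^{\alpha_i\cdot u}-e^{\alpha_i\cdot v}),\\
Y_-Y_if=Y_iY_-f+c_i(\alpha_i\cdot\gamma)\,e^{\alpha_i\cdot u}f\qquad\text{for chiral $f$ of weight }\gamma .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $Y_-D_+=V(u)-V(v)$ is a sum of terms with weights in the finite set $\mathcal A=\{\alpha_i\}\cup\{R_+^{-1}\alpha_i\}$. Let $P$ be a polynomial on $\fh$ that vanishes on $\mathcal A$. Since $\ell_+$ commutes with $Y_-$, the chiral function $P(\ell_+)D_+$ is annihilated by $Y_-$. By Lemma \ref{lem-noint} it is annihilated by $\ell_+$.

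As $0\notin\mathcal A$, the ideal of $\mathcal A\cup\{0\}$ is the product of the ideals of $\mathcal A$ and $\{0\}$. So this ideal annihilates $D_+$. Lagrange interpolation now gives $D_+=D_*+\sum_{\gamma\in\mathcal A}D_\gamma$, with chiral terms of weights $0$ and $\gamma$. Moreover $Y_-D_*=0$, and $Y_-D_\gamma$ is the part of $V(u)-V(v)$ of weight $\gamma$.

Suppose that some $\gamma\in\mathcal A$ is not among the $\alpha_i$. Then $Y_-D_\gamma$ is a nonzero function of $v$ alone. By Lemma \ref{lem-comm}, $Y_{D_\gamma}$ commutes with $Y_-$. It commutes with $\ell_-$ and has weight $\gamma\neq0$, so it vanishes by Lemma \ref{lem-noint}. Then $D_\gamma$ is locally constant, which contradicts $Y_-D_\gamma\neq0$.

Hence $R_+$ permutes the $\alpha_i$. The permutation preserves the $c_i$, because these are determined up to scale by $\sum c_i\alpha_i=0$. So we may assume that $R_+=1$. Then \eqref{rules} follows from \eqref{Yf} and Lemma \ref{lem-comm}.

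Finally, $Y_{D_*}=\{D_*,\cdot\}$ on chiral functions. This vector field commutes with $Y_-$ by Lemma \ref{lem-comm}, and it annihilates $u$ and $v$ by \eqref{Yf}. So $Y_-\{D_*,D_i\}=0$. As $\{D_*,D_i\}$ has weight $\alpha_i$, it vanishes by Lemma \ref{lem-noint}.
\end{proof}

\begin{lemma}\label{lem-serre}
For $i\ne j$ we have $Y_i^{1-a_{ij}}D_j=0$.
\end{lemma}

\begin{proof}
Put $b_l=\alpha_i\cdot\alpha_j+\frac12l\alpha_i^2$. Induction on $k\geq1$, using only \eqref{rules}, gives
\begin{equation}\label{serrecalc}
Y_-Y_i^kD_j=c_i\,k\,b_{k-1}\,e^{\alpha_i\cdot u}\,Y_i^{k-1}D_j-c_j\,b_0b_1\cdots b_{k-1}\,D_i^k\,e^{\alpha_j\cdot v}.
\end{equation}
For $k=1-a_{ij}$ we have $b_{k-1}=0$, so the right hand side vanishes. The weight $\gamma=\alpha_j+k\alpha_i$ of $Y_i^kD_j$ is not zero, since $\alpha_i\cdot\gamma=\frac12\alpha_i^2(2-a_{ij})>0$. Now apply Lemma \ref{lem-noint}.
\end{proof}

The same structure exists on the group $N$. Let $\R[N]$ be the algebra of polynomial functions on $N$, and define $\chi_i\in\R[N]$ by $K=1+\sum\chi_if_i+O(\zeta^{-2})$. With two further independent variables $u,v\in\fh$, set
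\begin{equation}\label{onN}
\begin{gathered}
\ell_+(h)K=Kh-hK,\qquad Y_-K=A_-(v)K-KA_-(u),\\
Y_iK=(e_i-\chi_i\alpha_i)K-Ke_i,\qquad Y_iu=0,\qquad Y_iv=\chi_i\alpha_i .
\end{gathered}
\end{equation}
These formulas define derivations of $\R[N]$, where the values of $Y_-$ depend on $u$ and $v$. The function $\chi_i$ has weight $\alpha_i$.

\begin{prop}\label{prop-N}
The rules \eqref{rules} hold on $\R[N]$, with $\chi_i$ in place of $D_i$. There is an $\ell_+$-invariant Poisson bracket on $\R[N]$ such that
\begin{equation}\label{YN}
Y_i\varphi=\{\chi_i,\varphi\}+\tfrac12(\alpha_i\cdot\gamma)\chi_i\varphi\qquad\text{for $\varphi$ of weight }\gamma .
\end{equation}
As a Poisson algebra, $\R[N]$ is presented by the generators $\chi_i$ and the relations $Y_i^{1-a_{ij}}\chi_j=0$ for $i\ne j$. As a commutative algebra, it is generated by the elements $Y_{i_1}\cdots Y_{i_k}\chi_j$.
\end{prop}

The proof is given in Appendix \ref{app-N}.

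\begin{proof}[Proof of Theorem \ref{thm-int}]
The claim about $R_+$ is part of Lemma \ref{lem-weights}.

\medskip
(a) By \eqref{Yf}, Equation \eqref{YN} also holds for chiral functions on $Q$, with $D_i$ in place of $\chi_i$. Lemma \ref{lem-serre} and Proposition \ref{prop-N} then give a Poisson homomorphism $\kappa$ from $\R[N]$ to the chiral functions with $\kappa\chi_i=D_i$. Define $K:Q\to N$ by $\varphi(K(w))=(\kappa\varphi)(w)$.

The map $\kappa$ intertwines $\ell_+$ and the $Y_i$, and $Y_{D_*}$ annihilates its image. By \eqref{BT} and \eqref{Yf} we have $v_+=u_++\sum D_i\alpha_i$. So \eqref{BT} and \eqref{onN} give
\[
\partial_+K=\ell_+(u_+)K+\sum_iY_iK=(\Lambda-v_+)K-K(\Lambda-u_+).
\]

Extend $\kappa$ by the identity on $u$ and $v$, and consider those $\varphi\in\R[N]$ for which $Y_-\kappa\varphi=\kappa Y_-\varphi$. They form a subalgebra. The rules \eqref{rules} hold on both sides, so this subalgebra contains the $\chi_j$, and with each element of definite weight it contains its images under the $Y_i$. Hence it is all of $\R[N]$. Since $K$ is chiral, $\partial_-K=Y_-K=A_-(v)K-KA_-(u)$.

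\medskip
(b) On solutions of the multi-time equations, $\widetilde K=U(v)^{-1}KU(u)$ satisfies
\[
\partial_\pm\widetilde K=\widetilde A_\pm(v)\widetilde K-\widetilde K\widetilde A_\pm(u).
\]
By \eqref{BT}, its coefficients are functions of $w$ and of derivatives of $u$. Write $\widetilde K=e^ye^s$, with $y$ and $s$ series of negative degree in $[\Lambda,\fL]$ and $\fs$, respectively. The equation in $t_+$ becomes
\[
(\partial_+e^y)e^{-y}+\Ad_{e^y}\big(\partial_+s+\widetilde A_+(u)\big)=\widetilde A_+(v).
\]
Suppose that $y$ has a nonzero leading term $y_{-d}$. The component of degree $1-d$ gives $[y_{-d},\Lambda]\in\fs$. This is impossible, since $\ad\Lambda$ maps $[\Lambda,\fL]$ injectively into itself.

So $y=0$, and $\partial_\pm s=\widetilde A_\pm(v)-\widetilde A_\pm(u)$. With $s=\sum J_j\Lambda_{-j}$ this reads $\d J_j=\varrho_j(v)-\varrho_j(u)$. By Corollary \ref{cor-ext}, the restriction of this identity to $x=0$ holds for every smooth solution of the defect problem.

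\medskip
The reflection $x\mapsto-x$ exchanges $t_+$ with $t_-$ and $u$ with $v$, and turns a momentum conserving defect into another one. This gives the last claim.
\end{proof}

\section{Conclusion}

A momentum conserving defect is a step in a surface on which a closed Lagrangian two-form is integrated. We have constructed such a two-form for every affine root system, so the exceptional theories admit defects just as the classical series do. We have also shown that closedness alone forces a Darboux matrix to exist. In affine Toda field theories, conservation of momentum across a defect therefore implies conservation of the whole hierarchy of local charges.

Both arguments depend on moving the step to a light-like position, where the sewing conditions separate into two edge equations. One of them equips the chiral functions on the defect with a Poisson bracket, and the other imposes the Serre relations on it.

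We have used the word integrable as is customary for defects, to mean the existence of a Lax representation and of the higher charges. We have not proved that the modified charges Poisson commute, and we do not claim that our defects have the smallest possible number of auxiliary fields.

\appendix

\section{The Poisson algebra of the group $N$}\label{app-N}

Here we prove Proposition \ref{prop-N}. The bracket is the standard one on the open cell of the affine flag manifold, and its presentation is a classical counterpart of the quantum Serre relations, cf.\ \cite{FF}. We write $(X,X')$ for the constant term of $X\cdot X'$, and $X_<$, $X_0$, $X_>$ for the parts of $X$ of negative, zero and positive degree.

\medskip\noindent\emph{The bracket.}
For $\varphi\in\R[N]$ define $\varphi'\in\fn_+$ by $(\varphi',\xi)=\frac{\d}{\d\tau}\varphi(Ke^{\tau\xi})|_{\tau=0}$ for $\xi\in\fn_-$, and put $X^\varphi=\Ad_K\varphi'$. Set
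\[
\{\varphi,\psi\}=\tfrac12\big((X^\varphi_>,X^\psi_<)-(X^\varphi_<,X^\psi_>)\big).
\]
An element $Z\in\fL$ acts on $N$ by $\delta K=K(\Ad_K^{-1}Z)_<$, and the derivative of $\varphi$ along this vector field is $(Z,X^\varphi)$. So the bracket is the image of the standard $r$-matrix under this action. By the modified Yang--Baxter equation \cite{STS}, its Jacobiator is a multiple of
\[
(X^\varphi,[X^\psi,X^\pi])=(\varphi',[\psi',\pi'])=0 .
\]
The bracket is invariant under $\ell_+$.

We have $\ell_+(h)\varphi=-h\cdot X^\varphi_0$. From $(X^\varphi,X^\psi)=0$ it follows that
\[
-(X^\varphi_<,X^\psi)=\{\varphi,\psi\}+\tfrac12X^\varphi_0\cdot X^\psi_0 .
\]
The left hand side is the derivative of $\psi$ along $\delta K=-X^\varphi_<K$. For $\varphi=\chi_i$ we have $\varphi'=e_i$ and $X^\varphi_<=\Ad_Ke_i-e_i+\chi_i\alpha_i$, so this vector field is $Y_i$. This proves \eqref{YN}.

\medskip\noindent\emph{The rules.}
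Those in the first line of \eqref{rules} follow from \eqref{onN} and \eqref{YN}. For the last one we compute
\[
(Y_-Y_i-Y_iY_-)K=\Big(-(Y_-\chi_i)\alpha_i+[e_i-\chi_i\alpha_i,A_-(v)]-Y_iA_-(v)\Big)K+K[A_-(u),e_i].
\]
Here $[e_i,A_-(v)]=-c_ie^{\alpha_i\cdot v}\alpha_i$ and $[-\chi_i\alpha_i,A_-(v)]=Y_iA_-(v)$. So the result is $c_ie^{\alpha_i\cdot u}(K\alpha_i-\alpha_iK)=c_ie^{\alpha_i\cdot u}\ell_+(\alpha_i)K$, as required.

Therefore \eqref{serrecalc} holds on $N$, and $Y_-$ annihilates $Y_i^{1-a_{ij}}\chi_j$ for all $u$ and $v$. This function is then invariant under multiplication by all $e^{\tau f_k}$, so it is constant. Its weight is not zero, so it vanishes.

\medskip\noindent\emph{The presentation.}
Let $\fm\subset\R[N]$ be the ideal of the identity element. The map $\varphi\mapsto-\varphi'(1)$ identifies $\fm/\fm^2$ with $\fn_+$. It respects the brackets, because $\{\varphi,\psi\}(e^\xi)=-(\xi,[\varphi'(1),\psi'(1)])+O(\xi^2)$. The graded algebra $\R[N]$ is freely generated by homogeneous lifts of any homogeneous basis of $\fm/\fm^2$. By \eqref{YN}, the operator $Y_i$ acts on $\fm/\fm^2$ as $\{\chi_i,\cdot\}$. So these lifts can be chosen among the elements $Y_{i_1}\cdots Y_{i_k}\chi_j$.

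Let $\mathcal P$ be the graded Poisson algebra with the stated presentation, and $\fm_{\mathcal P}$ its ideal of positive degree. Then $\fm_{\mathcal P}/\fm_{\mathcal P}^2$ is the free Lie algebra on the $\chi_i$ modulo the Serre relations. By \cite{GK} this is $\fn_+$. So $\mathcal P$ is generated by homogeneous elements whose images are free generators of $\R[N]$. Hence the map $\mathcal P\to\R[N]$ is an isomorphism. \qed

\section{Proof of Lemma \ref{lem-noint}}\label{app-noint}

A vector field with values in $\ker u$ is a function on $\widehat Q=Q\times(\ker u)^*$, linear in the second factor. The Lie derivatives along $\ell_\pm$ and $Y_\pm$ act on such functions as vector fields on $\widehat Q$, with the same commutation relations as on $Q$. So it is enough to treat a function $T$ on $\widehat Q$.

Write $p_j=\partial_+^{j+1}u$. Equations \eqref{bulk} and \eqref{BT} define total derivatives $\partial_\pm$, which commute by \eqref{master} and Lemma \ref{lem-comm}. Since $\partial_-T=0$, each function $T_l=\partial_+^lT$ is annihilated by $\partial_-$. For $l\geq1$ it has the form
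\[
T_l=p_{l-1}\cdot\nabla^+T+(\text{a function on $\widehat Q$ and of }p_0,\dots,p_{l-2}).
\]
Suppose that $\nabla^+T\neq0$ at a point $\hat w$, and fix $k$. On the manifold $\widehat Q\times\{(p_0,\dots,p_{k-1})\}$, the differentials of $T_1,\dots,T_k$ are linearly independent at $(\hat w,0)$.

The $T_l$ do not depend on $u_-$. So $\partial_-T_l=0$ means that they are annihilated by $\ell_-$ and by $Y_--\sum_ic_ie^{\alpha_i\cdot u}Z_i$, where
\[
Z_i=\sum_{j=0}^{k-1}\big(e^{-\alpha_i\cdot u}\,\partial_+^je^{\alpha_i\cdot u}\big)\,\alpha_i\cdot\frac{\partial}{\partial p_j}.
\]
The Lie algebra generated by these vector fields annihilates $T_1,\dots,T_k$. It projects onto the Lie algebra of vector fields in $(u,p_0,\dots,p_{k-1})$ generated by $\partial/\partial u$ and $\sum c_ie^{\alpha_i\cdot u}Z_i$. The $\alpha_i$ are distinct, so the latter algebra contains each $e^{\alpha_i\cdot u}Z_i$. Hence it contains every iterated bracket of the $Z_i$, multiplied by an exponential of $u$.

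At $p=0$ we have $Z_i=\alpha_i\cdot\partial/\partial p_0$. The field $Z=\sum c_iZ_i$ vanishes there, and its linear part is $\sum_{j\geq1}(Mp_{j-1})\cdot\partial/\partial p_j$, where $M=\sum c_i\,\alpha_i\otimes\alpha_i$ is positive definite. So at $p=0$,
\[
(\ad Z)^jZ_i=(-1)^j\,(M^j\alpha_i)\cdot\frac{\partial}{\partial p_j}.
\]
These vectors span all directions $p_j$.

Thus our Lie algebra spans a subspace of dimension at least $r+rk$ at $(\hat w,0)$, on which $k$ independent covectors vanish. This gives $r+rk+k\le\dim\widehat Q+rk$, which is false for large $k$. Hence $\nabla^+T=0$. \qed

\end{document}
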